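# Groups with small horofunction boundary: from virtually cyclic to virtually abelian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodart, Ron-George and Yadin proved that a group with finitely many Busemann points is virtually cyclic. We show that it suffices that every Busemann point has a finite orbit, or that there are at most two Busemann points modulo sublinear functions. We then pass from finite to countable boundaries. A group not of intermediate growth is virtually abelian if and only if all its Cayley graphs have countable horofunction boundary. Groups of exponential growth, and virtually 2-step nilpotent groups that are not virtually abelian, have uncountable boundary for every generating set. Finally, we construct a Cayley graph with infinite annihilator, answering a question of the same authors.

## 1. Introduction

Let $G$ be an infinite group with a finite symmetric generating set $S$, word metric $d$ and word length $|\cdot|$. Put $b_y(x)=d(y,x)-|y|$. The *horofunction boundary* $\partial G=\partial(G,S)$ is the compact set of pointwise limits of $b_y$ as $|y|\to\infty$. The group acts on it by $g.h(x)=h(g^{-1}x)-h(g^{-1})$. The limit $b_\gamma$ along a geodesic ray $\gamma$ is a *Busemann point*. We say that $h$ and $h'$ lie in the same *class* if $h(x)-h'(x)=o(|x|)$. The group permutes the classes.

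### Previous results

Tointon and Yadin [TY] showed that virtually cyclic groups have finitely many Busemann points. Ron-George and Yadin [RY] proved the converse when this holds for every generating set. Bodart, Ron-George and Yadin [BRY, Theorem 1.1] proved that one generating set suffices.

The next case is that of countable boundaries. The boundary of $\mathbb Z^r$ has finitely many orbits [D], and it is finite modulo bounded functions [BF]. Karlsson showed that a group with countable boundary virtually surjects onto $\mathbb Z$ (see [K, §5]). Bodart and Tashiro [BT, Conjecture 1(a)] conjectured that $\partial(G,S)$ is countable if and only if $G$ is virtually abelian. They proved uncountability for the three-dimensional Heisenberg group with any generating set, and for the Cartan group with its standard generators.

### New results

**Theorem A.** *Suppose $G$ is not virtually cyclic, and let $S$ be arbitrary.*

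1. *There is a Busemann point whose translates have at least $n+1$ different restrictions to the ball of radius $n$, for every $n$. In particular its orbit is infinite.*
2. *There are at least three classes of Busemann points.*

Part 1 contains the main theorem of [BRY], and its proof does not use that theorem. The linear order is optimal, as $\mathbb Z^2$ shows. In part 2, "three" cannot be replaced by "five": in the standard Cayley graph of $\mathbb Z\wr(\mathbb Z/2)$, every ray is eventually straight in one of four directions.

**Theorem B.**

1. *If $G$ is virtually abelian, then for every $S$ the boundary has finitely many orbits and is finite modulo bounded functions.*
2. *If $G$ has exponential growth, then for every $S$ there are uncountably many classes of Busemann points.*
3. *If $G$ is virtually nilpotent and not virtually abelian, then every finite generating set is contained in one for which $\partial G$ has continuum many classes.*
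4. *If $G$ is virtually 2-step nilpotent and not virtually abelian, then $\partial G$ has continuum many classes for every $S$.*

With Gromov's polynomial growth theorem this gives the following characterization. It applies, for instance, to all finitely generated linear or solvable groups.

**Corollary C.** *If $G$ does not have intermediate growth, the following are equivalent.*

- *$G$ is virtually abelian.*
- *For every $S$, the boundary is countable.*
- *For every $S$, the boundary has finitely many orbits.*
- *For every $S$, the boundary is finite modulo bounded functions.*
- *For every $S$, the boundary has countably many classes.*

We do not prove the whole Bodart–Tashiro conjecture. Theorem B leaves open the groups of intermediate growth, and arbitrary generating sets in nilpotency step at least 3. Its parts 1 and 2 use standard tools, and the main work is in parts 3 and 4.

The key step in [BRY] is that the *annihilator* $\{x:h(x)=0\text{ for all }h\in\partial G\}$ is finite when there are finitely many Busemann points. Question 1.9 there asks whether the annihilator of a Cayley graph can be infinite.

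**Theorem D.** *There is a Cayley graph with infinite annihilator.*

We use two elementary facts throughout. First, $b_\gamma(\gamma_n)=-n+O(1)$ for every ray $\gamma$. Second, every $h\in\partial G$ satisfies $h\le b$ for some Busemann point $b$ [BRY, Lemma 2.3]. A *line* is a bi-infinite geodesic.

## 2. Proof of Theorem A(1)

Order $S$. Let $L$ consist of the lexicographically least geodesic word for each element of $G$. Subwords of words in $L$ lie in $L$. Let $\Sigma\subset S^{\mathbb Z}$ be the closed shift-invariant set of bi-infinite words all of whose finite subwords lie in $L$.

**The set $\Sigma$ is infinite.** Suppose not, and choose $r$ so that distinct points of $\Sigma$ differ in every window of length $r$. Then a word of length at least $r+1$ occurs in $\Sigma$ as soon as all its subwords of length $r+1$ do.

By compactness there is $M$ such that, if $uvw\in L$ with $|v|=r+1$ and $|u|,|w|\ge M$, then $v$ occurs in $\Sigma$. So deleting $M$ letters from each end of a long word of $L$ leaves a word occurring in $\Sigma$. Large spheres therefore have at most $|S|^{2M}|\Sigma|$ elements. Thus $G$ has linear growth and is virtually cyclic [TY, Theorem 1.2], a contradiction.

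**It contains a non-periodic word.** Since $\Sigma$ is infinite, it contains distinct points that agree on arbitrarily long intervals. Shift the disagreement nearest to such an interval to position $0$ and take a limit. This gives two distinct points that agree on a half-line, and they cannot both be periodic. Let $\omega\in\Sigma$ be non-periodic. By the Morse–Hedlund theorem [MH], it has at least $n+1$ subwords of each length $n$.

**Busemann points detect these subwords.** Let $\gamma$ be a line labelled by $\omega$, and let $b$ be its forward Busemann point. Then $b^k=\gamma_k^{-1}.b$ is the Busemann point of the ray from $1$ labelled $\omega_{k+1}\omega_{k+2}\cdots$.

A word $v$ of length $n$ satisfies $b^k(v)=-n$ exactly when it begins a geodesic word for $\omega_{k+1}\cdots\omega_{k+m}$, for all large $m$. By the definition of $L$, the least such $v$ is $\omega_{k+1}\cdots\omega_{k+n}$. Hence the restriction of $b^k$ to the ball of radius $n$ determines this subword. ∎

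## 3. Proofs of Theorems B(2) and A(2)

We use Patterson's construction of a conformal measure. Let $v\ge0$ be the exponential growth rate. Sphere sizes are submultiplicative, so the $n$-th sphere has at least $e^{vn}$ elements. Hence $P(\lambda)=\sum_y e^{-\lambda|y|}$ tends to infinity as $\lambda\downarrow v$.

Let $\mu_\lambda$ give mass $e^{-\lambda|y|}/P(\lambda)$ to $b_y$, and let $\mu$ be a weak limit point as $\lambda\downarrow v$. Each $b_y$ is isolated in the compactification, being the only function there with a local minimum at $y$. So $\mu$ is a probability measure on $\partial G$. Since $g.b_y=b_{gy}$ and $|g^{-1}y|=|y|+b_y(g)$, every continuous $F$ satisfies

$$\int F(g.h)\,d\mu(h)=\int F(h)\,e^{-vh(g)}\,d\mu(h).\tag{1}$$

For a class $A$ containing a Busemann point $b$, define the Borel set
$$E_A=\Big\{h\in\partial G:\ \limsup_{|x|\to\infty}\frac{h(x)-b(x)}{|x|}\le0\Big\}.$$
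These sets cover $\partial G$, and $g.E_A=E_{g.A}$. Since horofunctions are 1-Lipschitz,

$$h(\gamma_n)/n\to-1\qquad\text{whenever }h\in E_A\text{ and }b_\gamma\in A.\tag{2}$$

**Proof of Theorem B(2).** Suppose $v>0$ and $b_\gamma\in A$. Equation (1) with $F=1$ gives
$$\mu\{h:h(\gamma_n)\le-n/2\}\le e^{-vn/2}.$$
By (2) and the Borel–Cantelli lemma, $\mu(E_A)=0$. So countably many sets $E_A$ cannot cover $\partial G$. ∎

**Proof of Theorem A(2).** Suppose there are at most two classes of Busemann points. Lines exist, and the two ends of a line lie in different classes. So there are exactly two classes $A$ and $B$, and every line has one end in each. Let $G_0$ be the subgroup of index at most 2 that fixes both.

By Theorem B(2) we have $v=0$, so $\mu$ is invariant. We may assume $\mu(E_A)>0$. Put
$$\phi(x)=\frac1{\mu(E_A)}\int_{E_A}h(x)\,d\mu(h).$$
This function is 1-Lipschitz. The identity $h(gx)=h(g)+g^{-1}.h(x)$ gives $\phi(gx)=\phi(g)+\phi(x)$ for $g\in G_0$. By (2) and dominated convergence, $\phi(\gamma_n)/n\to-1$ on every ray of class $A$.

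The increments of $\phi$ along edges take finitely many values, all at least $-1$. So a ray of class $A$ contains arbitrarily long segments on which every increment is $-1$. Reverse these segments, translate them by $G_0$, and take a limit. This gives a ray $\eta$ on which every increment is $+1$.

The ray $\eta$ must have class $B$, and the Lipschitz property gives $b_\eta\ge-\phi-O(1)$. For every ray $\gamma$ of class $B$ we therefore have
$$\phi(\gamma_n)\ge-b_\eta(\gamma_n)-O(1)=n-o(n).$$
Thus $\phi$ is unbounded above and below on every line.

We finish with the "bend" idea of [BRY, §5]. Suppose $\{|\phi|\le1\}$ is infinite. Take arbitrarily long geodesics from $1$ to points of this set, and let $M_j$ be the maximum of $|\phi|$ on the $j$-th one. Pass to a subsequence.

- If $M_j$ is bounded, mark the midpoint of each geodesic.
- If $M_j\to\infty$, mark a point where the maximum is attained. Its distance to either end is at least $M_j-1$.

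Translate the marked points by $G_0$ into a fixed finite set and take a limit. We get a line on which $\phi$ is bounded above or bounded below, a contradiction.

So the homomorphism $\phi|_{G_0}$ has finite kernel and discrete image. Hence $G$ is virtually cyclic. ∎

## 4. Proof of Theorem B(1)

Let $A\cong\mathbb Z^r$ be a normal subgroup of finite index, with transversal $T\ni1$. For $t,t'\in T$ and $x\in A$, put $D_{t,t'}(x)=d(t,xt')$. Writing $A$ additively,

$$b_{yt}(xt')=D_{t,t'}(x-y)-D_{t,1}(-y).\tag{3}$$

Consider the pairs $(x,n)$ for which some path of length $n$ joins $t$ to $xt'$. They form a semilinear set, by Parikh's theorem applied to paths in the finite Schreier graph of $A$. Hence each $D_{t,t'}$ is definable in Presburger arithmetic [GS].

Such functions are piecewise affine with rational coefficients. There are finitely many pieces, each a Boolean combination of congruences modulo some $m$ and inequalities $\ell(x)\ge c$. Let $\ell_1,\dots,\ell_q$ list all the linear forms that occur, together with all differences of the linear parts of the affine functions.

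Let $h=\lim b_{y_nt}$. Pass to a subsequence on which $y_n$ is constant modulo $m$, and each $\ell_i(y_n)$ is constant or tends to $\pm\infty$. After translating $h$ by $-y_1$, we have $y_n\equiv0$ modulo $m$, and all these constants are $0$.

Fix $x$ and let $n$ be large. The pieces containing $x-y_n$ and $-y_n$ now depend only on $x$ and on the pattern
$$(\lim_n\ell_i(y_n))_i\in\{0,\pm\infty\}^q.$$
The term of (3) that is linear in $y_n$ is bounded, so it is zero. Thus $t$ and the pattern determine $h$, and there are finitely many orbits.

For $a\in A$, we have $|h(a^{-1}x)-h(x)|\le|x^{-1}ax|$, which is bounded in $x$. So each orbit is finite modulo bounded functions. ∎

## 5. A correction lemma for nilpotent groups

In Sections 5–7, $\Gamma\lhd G$ is a torsion-free nilpotent subgroup of finite index and of step $s\ge2$. Fix a transversal $T\ni1$, and define $\rho:G\to\Gamma$ by $\rho(xt)=x$.

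Identify the Malcev completion of $\Gamma$ with its Lie algebra $\mathfrak n$. Write the lower central series as $\mathfrak n_k=V_k\oplus\dots\oplus V_s$, with each $V_k$ rational. The group $\Gamma_k=\Gamma\cap\mathfrak n_k$ projects onto a lattice in $V_k$. The projection $\pi:\mathfrak n\to V_1$ is a homomorphism.

The finite group $G/\Gamma$ acts on $V_1\cong\mathfrak n/\mathfrak n_2$ by conjugation. Fix a Euclidean norm $\|\cdot\|$ on $\mathfrak n$ that makes the $V_k$ orthogonal and is invariant on $V_1$.

Let $\delta_t$ act on $V_k$ by $t^k$. The associated Carnot group is $\mathfrak n$ with the product
$$x*y=\lim_n\delta_{1/n}(\delta_nx\cdot\delta_ny).$$
This is a coefficientwise limit of polynomial maps of bounded degree. We write $\mathrm{Ad}$ for the adjoint action of the Carnot group.

Below, $n$ ranges over an infinite set of integers. Let $\eta^n$ be paths in the Cayley graph starting at $1$, of lengths $L_n=O(n)$. We say that they *converge* to a curve $c$ if
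$$\delta_{1/n}\,\rho\big(\eta^n_{\lfloor tL_n\rfloor}\big)\to c(t)\qquad\text{uniformly on }[0,1].$$
Some subsequence always converges. The limit is Lipschitz and *horizontal*: its left-trivialized velocity $\dot c$ lies in $V_1$.

Call $c$ *regular* if the spaces $\mathrm{Ad}_{c(t)}V_1$ span $\mathfrak n$. This span is the right-trivialized image of the differential of the endpoint map. So "regular" means "not abnormal" in the sense of sub-Riemannian geometry. Regularity is an open condition in the uniform topology.

Finally, put $\|g\|_n=n\|\delta_{1/n}g\|$. The following is a discrete analogue of the Lipschitz estimate in [A, Lemma 1].

**Lemma 1.** *Let $\eta^n$ be paths from $1$ to $y_n$, of lengths $L_n=O(n)$, converging to a regular curve $c$. If $g_n\in\Gamma$ and $\|g_n\|_n$ is bounded, then $|g_ny_n|\le L_n+O(1)$.*

*Proof.* We first show that, for every $k$,

$$\text{the vectors }\tfrac{d}{dt}\mathrm{Ad}_{c(t)}v\quad(v\in V_k,\ \text{a.e. }t)\quad\text{span }\mathfrak n_{k+1}.\tag{4}$$

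These derivatives equal $\mathrm{Ad}_{c(t)}[\dot c(t),v]$, so they lie in $\mathrm{Ad}_{c(t)}V_{k+1}\subset\mathfrak n_{k+1}$. Suppose the spaces $\mathrm{Ad}_{c(t)}V_k$ span $\mathfrak n_k$, as they do for $k=1$. By integration, $V_k$ and the derivatives together span $\mathfrak n_k$. This gives (4), and it also shows that the spaces $\mathrm{Ad}_{c(t)}V_{k+1}$ span $\mathfrak n_{k+1}$. So (4) follows by induction.

*Levels.* Say that a sequence $g_n\in\Gamma$ has *level* $k\ge1$ if $\Theta_n(g_n):=n^k\delta_{1/n}g_n$ is bounded. By discreteness, $g_n$ then lies in $\Gamma_k$ for large $n$, with bounded $V_k$-component. In particular, a sequence of level $s+1$ is eventually trivial. For sequences of level $k$, the Baker–Campbell–Hausdorff formula gives

$$\Theta_n(g_ng_n')=\Theta_n(g_n)+\Theta_n(g_n')+O(1/n).\tag{5}$$

*Insertions.* Suppose $\eta^n_i=xt$ with $x\in\Gamma$ and $t\in T$. To *insert* $e\in\Gamma$ at time $i$ means to insert a word for $t^{-1}et$ there. This costs $|e|+O(1)$ steps and multiplies the endpoint on the left by $xex^{-1}$. Several insertions multiply it by the product of these conjugates, in time order. Boundedly many bounded insertions do not change the limit curve.

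It suffices to prove the following claim and apply it $s$ times.

> If $g_n$ has level $k$, then boundedly many bounded insertions multiply the endpoint by some $g_n'$ such that $g_ng_n'^{-1}$ has level $k+1$.

After a bounded insertion at time $0$, we may assume $g_n\in\Gamma_{k+1}$. For $e\in\Gamma_k$, put $F_{n,e}(i/L_n)=\Theta_n(x_iex_i^{-1})$, where $x_i=\rho(\eta^n_i)$, and interpolate linearly. Consecutive values differ by $O(1/n)$. The functions $F_{n,e}$ converge uniformly to $F_e(t)=\mathrm{Ad}_{c(t)}\bar e$, where $\bar e$ is the $V_k$-component of $e$.

By (4), choose $e_j\in\Gamma_k$ and $\tau_j\in(0,1)$ so that the vectors $F_{e_j}'(\tau_j)$ form a basis of $\mathfrak n_{k+1}$. Define continuous maps into $\mathfrak n_{k+1}$ by
$$\Psi_n((t_j)_j)=\sum_j\big(F_{n,e_j}(t_j)-F_{n,e_j}(\tau_j)\big).$$
They converge uniformly to a map that vanishes at $(\tau_j)_j$ and has invertible derivative there. By Brouwer's theorem, their images contain a fixed ball about $0$ for all large $n$.

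For a sufficiently large fixed integer $M$, we can therefore solve $M\Psi_n((t_j)_j)=\Theta_n(g_n)$. Insert $e_j^M$ at time $\lfloor t_jL_n\rfloor$ and $e_j^{-M}$ at time $\lfloor\tau_jL_n\rfloor$. By (5), the resulting $g_n'$ satisfies $\Theta_n(g_ng_n'^{-1})=O(1/n)$. This proves the claim. ∎

## 6. Proof of Theorem B(3)

We find a long geodesic along which an asymptotic slope of the distance function increases. Lemma 1 will show that this slope cannot jump upwards, so it takes a continuum of values.

We use two published theorems.

- **Agrachev** [A, Theorem 1]. In a complete sub-Riemannian manifold, a dense set of points is joined to the base point by a unique minimizer, which is normal and not abnormal. In a Carnot group, normal minimizers are real-analytic.
- **Pansu** [P], in the form of [Br, Theorem 1.4]. For any generating set of $G$, we have $|x|/d_\infty(1,x)\to1$ as $x\to\infty$ in $\Gamma$. Here $d_\infty$ is the Carnot–Carathéodory metric of a norm on $V_1$. The unit ball of this norm is the intersection, over finite sets $F$, of the closed convex hulls of $\{\pi(x)/|x|:x\in\Gamma\setminus F\}$.

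Applying Pansu's theorem to subpaths shows that a limit of word geodesics is a constant-speed $d_\infty$-minimizer.

### Step 1. The generating set

Apply Agrachev's theorem to the Euclidean norm on $V_1$, and dilate. We get a point $q\notin V_1$ whose unique minimizer $c_0:[0,1]\to\mathfrak n$ has unit speed and is analytic and regular. By analyticity, $c_0|_{[0,1/2]}$ is regular, and $\dot c_0$ is not constant on $(1/2,1)$.

Let $v_1\ne v_2$ be the values of $\dot c_0$ at two times in $(1/2,1)$, in this order. Choose $\varepsilon>0$ with
$$\kappa:=(1+\varepsilon)\big(\|v_1+v_2\|+2\sqrt{2\varepsilon}\big)<2.$$
Choose closed intervals $I_1<I_2$ in $(1/2,1)$ such that $\langle\dot c_0,v_j\rangle>1-\varepsilon/2$ on $I_j$.

Enlarge the given generating set by a finite symmetric set of lifts to $\Gamma$ of the nonzero vectors in $\pi(\Gamma)$ of norm at most $R$. For large $R$, each edge changes $\pi\rho$ by a vector of norm at most $R$. Conversely, approximating a segment by lattice points gives a constant $C_0$, independent of $R$, such that

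$$\text{every }v\in\pi(\Gamma)\text{ has a lift }g\in\Gamma\text{ with }|g|\le\frac{\|v\|}{R-C_0}+1.\tag{6}$$

So the limit norm lies between $\|\cdot\|/R$ and $\|\cdot\|/(R-C_0)$, and $R\,d_\infty(1,q)\to1$ as $R\to\infty$. By Arzelà–Ascoli and the uniqueness of $c_0$, all $d_\infty$-minimizers from $1$ to $q$ tend uniformly to $c_0$.

Fix $R$ so large that $R/(R-C_0)\le1+\varepsilon$ and that every such minimizer $c$ has two properties:

- (a) $c|_{[0,1/2]}$ is regular;
- (b) the mean of $\langle\dot c,v_j\rangle$ over $I_j$ exceeds $(1-\varepsilon/2)R\,d_\infty(1,q)$, for $j=1,2$.

Take $q_n\in\Gamma$ with $\delta_{1/n}q_n\to q$, and geodesics $\gamma^n$ from $1$ to $q_n$, of lengths $L_n$. Along a subsequence they converge to a minimizer $c$. Write $x_i=\rho(\gamma^n_i)$, suppressing $n$. Then $d(x_i,x_{i'})=|i-i'|+O(1)$.

### Step 2. A uniform estimate

We claim that there is $C_1$ with the following property. If $z_n,g_n\in\Gamma$, the points $\delta_{1/n}z_n$ approach $c([1/2,1])$, and $\|g_n\|_n$ is bounded, then

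$$\limsup_n\big(|g_nz_n|-|z_n|\big)\le C_1\big(1+\limsup_n\|g_n\|_n\big).\tag{7}$$

Since $\Gamma$ is cocompact, we can approximate points on the segment from $0$ to $g_n$ by elements of $\Gamma$. By the Baker–Campbell–Hausdorff formula, for large $n$ this writes $g_n$ as a product of at most $\|g_n\|_n+1$ elements of $\|\cdot\|_n$-norm at most a fixed constant $R_0$. So it suffices to bound the left side of (7) uniformly when $\|g_n\|_n\le R_0$.

If there were no such bound, a diagonal argument would give sequences with $\|g_n\|_n\le R_0$, $|g_nz_n|-|z_n|\to\infty$, and $\delta_{1/n}z_n\to c(t)$ for some $t\ge1/2$. Geodesics to $z_n$ subconverge to a minimizer $c'$ ending at $c(t)$. Following $c'$ by $c|_{[t,1]}$ gives a minimizer to $q$, so $c'$ is regular by (a). This contradicts Lemma 1 and proves (7).

### Step 3. Two times with different directions

We use the argument of Pliss's lemma. Put $\xi_i=(\pi x_{i+1}-\pi x_i)/R$, so that $\|\xi_i\|\le1$, and set
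$$Q_j(m)=\sum_{i<m}\big(\langle\xi_i,v_j\rangle-1+\varepsilon\big).$$
By (b), $Q_j$ increases by an amount of order $n$ across the interval $L_nI_j$.

Let $i_1$ maximize $Q_1$ on $L_nI_1$, and let $i_2$ minimize $Q_2$ on $L_nI_2$. The increments of $Q_j$ are bounded. So the distance from $i_1$ to the left end of its interval tends to infinity, as does the distance from $i_2$ to the right end of its interval.

Pass to a subsequence such that, for each $m$, the elements
$$g_m^-=x_{i_1}^{-1}x_{i_1-m},\qquad g_m^+=x_{i_2}^{-1}x_{i_2+m}$$
are eventually independent of $n$.

A vector $w$ with $\|w\|\le m$ and $\langle w,v_j\rangle\ge(1-\varepsilon)m$ satisfies $\|w-mv_j\|\le m\sqrt{2\varepsilon}$. By the choice of $i_1$ and $i_2$, this applies to $-\pi g_m^-/R$ with $j=1$, and to $\pi g_m^+/R$ with $j=2$. Hence (6) gives $u_m\in\Gamma$ with

$$\pi(g_m^-u_m)=\pi(g_m^+),\qquad|u_m|\le\kappa m+1.\tag{8}$$

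### Step 4. A continuum of slopes

For $t\in[0,1]$, put $y_t=x_{\lfloor(1-t)i_1+ti_2\rfloor}$. Taking limits in $n$ along a fixed free ultrafilter, define $h_t\in\partial G$ by
$$h_t(g)=\lim b_{y_t^{-1}}(g)=\lim\big(|y_tg|-|y_t|\big).$$
Put
$$\sigma(t)=\limsup_m h_t(g_m^+)/m.$$
Since $|g_m^+|=m+O(1)$, the number $\sigma(t)$ depends only on the class of $h_t$.

We have $h_1(g_m^+)=m+O(1)$, so $\sigma(1)=1$.

Next, if $g,g'\in\Gamma$ and $\pi g=\pi g'$, then $\|y_0gg'^{-1}y_0^{-1}\|_n\to0$. So (7) gives $h_0(g)\le h_0(g')+C_1$. Since $h_0(g_m^-)=-m+O(1)$, it follows from (8) that
$$\sigma(0)\le\kappa-1<1.$$

Finally, let $t<t'$ and $g\in\Gamma$. Write $y=y_t$ and $y'=y_{t'}=yw$, so that $|w|=|y'|-|y|+O(1)$. Then
$$y'g=a_n\cdot yg\cdot w,\qquad\text{where }a_n=(y'gy'^{-1})(ygy^{-1})^{-1}.$$
By (5),
$$n\delta_{1/n}a_n=\big(\mathrm{Ad}_{c(\tau')}-\mathrm{Ad}_{c(\tau)}\big)\pi g+o(1)$$
for some times with $|\tau'-\tau|\le t'-t$. Since $c$ is Lipschitz, (7) with $z_n=yg$ gives
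$$h_{t'}(g)\le h_t(g)+C_2(t'-t)|g|+C_2,$$
where $C_2$ is independent of $t$, $t'$ and $g$. Therefore

$$\sigma(t')\le\sigma(t)+C_2(t'-t)\qquad(t<t').\tag{9}$$

Given $\theta\in(\sigma(0),1)$, let $t^*=\sup\{t:\sigma(t)\le\theta\}$. Applying (9) to the left of $t^*$ gives $\sigma(t^*)\le\theta$, so $t^*<1$. Applying it to the right gives $\sigma(t^*)\ge\theta$. Thus $\sigma$ takes every value in $(\sigma(0),1)$, and there are continuum many classes. ∎

## 7. Proof of Theorem B(4)

Now $s=2$, the two products on $\mathfrak n$ agree, and $S$ is arbitrary. As Bodart and Tashiro do for the Heisenberg group, we compare the word metric with a continuous metric. A bounded-error comparison with the limit metric can fail globally (see [Br]), but we need it only near generic points.

Each directed edge of the finite Schreier graph of $\Gamma$ has a well-defined displacement, namely the change in $\pi\rho$ along any lift. Write $\pi(\alpha)$ for the total displacement of a path $\alpha$. Similarly to [BRY, §4], let
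$$W=\{\pi(\alpha)/\operatorname{length}(\alpha):\alpha\text{ a simple closed path}\}.$$
This set is finite, symmetric and rational, and it spans $V_1$. Define
$$u(y)=\inf\Big\{\sum t_i:\ y=(t_1w_1)\cdots(t_mw_m),\ t_i>0,\ w_i\in W\Big\}.$$
This is a Carnot–Carathéodory distance from the identity. It is continuous, it vanishes only at the identity, and $u\circ\delta_t=tu$.

By Stoll's lemma [St, Lemma 3.3], there is $K$ such that every product of this form can be rewritten with at most $K$ factors, without increasing $\sum t_i$. So the infimum is attained and $u$ is semialgebraic. By cell decomposition and Sard's theorem, there is a dense open semialgebraic set $O$ such that:

- $u$ is $C^2$ on $O$;
- every point of $O$ is a regular value of each map $(t_i)\mapsto(t_1w_1)\cdots(t_mw_m)$ with $m\le K$.

### The horizontal derivative takes continuum many values

For $y\in O$, define $p_y\in V_1^*$ by $p_y(v)=\frac d{dt}\big|_{0}\,u(y\cdot tv)$.

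Suppose $p$ is locally constant. Taking brackets of horizontal vector fields shows that the derivatives of $u$ along $V_2$ vanish on $O$. Fix a nonzero $z\in V_2$. Almost every line parallel to $z$ meets the complement of $O$ in a finite set. By continuity, $u(y+z)=u(y)$ for all $y$, which fails at $y=0$.

So the continuous map $p$ is not locally constant, and it takes continuum many values.

### Comparison near a point of $O$

**Lemma 2.** *If $z_n\in\Gamma$ and $\delta_{1/n}z_n\to y\in O$, then $|z_n|-u(z_n)$ is bounded.*

*Proof.* We may pass to subsequences. We use the following observation. Let $(a_i)$ and $(a_i')$ be sequences of $O(n)$ points in $\mathfrak n$, starting at the identity, with bounded increments and with $\pi a_i-\pi a_i'$ bounded. Then the $V_2$-component of $a_i^{-1}a_i'$ changes by $O(1)$ at each step. So the endpoints $a$ and $a'$ satisfy $\|aa'^{-1}\|_n=O(1)$.

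*Upper bound.* Write $z_n=\prod_{i\le m}(nt_i^nw_i)$ optimally, with $m\le K$. We may assume that the $w_i$ are fixed and that $t_i^n\to t_i$. The limiting broken line $c$ ends at $y$.

Delete its segments of length zero. The right-trivialized partial derivatives of the corresponding product map have the form $\mathrm{Ad}_{c(t)}w_i$. They span $\mathfrak n$ because $y\in O$, so $c$ is regular.

Let $\alpha_i$ be a simple closed path giving $w_i$. Run $\lfloor nt_i^n/\operatorname{length}(\alpha_i)\rfloor$ times around each $\alpha_i$ in turn. Use bounded connecting paths, starting and ending at the coset $\Gamma$. The lift to the Cayley graph has length $u(z_n)+O(1)$ and converges to $c$. By the observation, its endpoint $z_n'$ satisfies $\|z_nz_n'^{-1}\|_n=O(1)$. Lemma 1 gives $|z_n|\le u(z_n)+O(1)$.

*Lower bound.* Project a geodesic from $1$ to $z_n$ to the Schreier graph, and erase simple loops as they are created. Let $z_n''$ be the product of their displacements, in order. Then $u(z_n'')\le|z_n|$.

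At every time, the unerased part of the path has bounded length. So the observation gives $\|z_nz_n''^{-1}\|_n=O(1)$. Thus $\delta_{1/n}z_n$ and $\delta_{1/n}z_n''$ are $O(1/n)$ apart. Since $u$ is homogeneous and is $C^1$ near $y$, we get $u(z_n)=u(z_n'')+O(1)\le|z_n|+O(1)$. ∎

By a diagonal argument, a single constant $C_y$ bounds $\limsup_n\big||z_n|-u(z_n)\big|$ for all sequences as in Lemma 2. Fix one such sequence, and let $h$ be a limit point of $b_{z_n^{-1}}$. For $g\in\Gamma$, homogeneity gives
$$u(z_ng)-u(z_n)\to p_y(\pi g).$$
Hence $|h(g)-p_y(\pi g)|\le2C_y$ for all $g\in\Gamma$. Evaluating on powers of elements of $\Gamma$ shows that different values of $p_y$ give different classes. ∎

## 8. Proof of Theorem D

The example is a permutational extension of the kind studied by Bartholdi and Erschler [BE]. Its generating set has the form $FS_1F$ used in [BRY, Example 1.11].

The first Grigorchuk group $\mathcal G$ acts on $\{0,1\}^{\mathbb N}$. It is generated by the involution $\mathsf a$, which flips the first letter, and by the involutions
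$$\mathsf b=(\mathsf a,\mathsf c),\qquad\mathsf c=(\mathsf a,\mathsf d),\qquad\mathsf d=(1,\mathsf b).$$
The set $\{1,\mathsf b,\mathsf c,\mathsf d\}$ is a group fixing $o=1^\infty$. The orbit $X=\mathcal Go$ is dense.

The *depth* of two distinct points is the length of their longest common prefix. It is $\mathcal G$-invariant. The *itinerary* of a word $s_1\cdots s_n$ is the sequence $x_j=g_jo$ for $0\le j\le n$, where $g_j=s_1\cdots s_j$. By [BE, Proposition 4.4], it has $O(n^{\alpha})$ distinct terms for some $\alpha<1$, uniformly in the word.

### The group

Let $0=J_0<J_1<\cdots$ be integers to be chosen later, and let $Z=\bigoplus_{i\ge0}\mathbb F_2z_i$. Put $\zeta(x,y)=z_i$ if the depth of $x,y$ lies in $[J_i,J_{i+1})$, and put $\zeta(x,x)=0$.

Let $M$ be the central extension of $\bigoplus_X\mathbb F_2$ by $Z$ with generators $e_x$ and relations
$$e_x^2=1,\qquad[e_x,e_y]=\zeta(x,y).$$
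To see that $Z$ embeds, order $X$ and use the bilinear cocycle equal to $\zeta(x,y)$ for $x>y$ and to $0$ otherwise.

Put $G=M\rtimes\mathcal G$, $F=\{1,e_o\}$ and $S=F\{\mathsf a,\mathsf b,\mathsf c,\mathsf d\}F$. Every depth occurs in $X$, so every $z_i$ is a commutator and $S$ generates $G$.

A word in $S$ has the itinerary of its projection to $\mathcal G$. If its length is $n\ge1$, its value has the form

$$e_{x_0}^{\epsilon_0}e_{x_1}^{\epsilon_1}\cdots e_{x_n}^{\epsilon_n}\,g_n,\qquad\epsilon_j\in\{0,1\}.\tag{10}$$

Every other choice of the $\epsilon_j$ also gives an element of length at most $n$.

**Lemma 3.** *For each $J$ there is $L(J)$, independent of the sequence $(J_i)$, with the following property. The itinerary of every geodesic word of length $L(J)$ has a subsequence $x,y,x,y$, where $x\ne y$ have depth at least $J$.*

*Proof.* Let $m=2^J$. Call a word *quiet* if its itinerary contains at most one point from each cylinder of level $J$.

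Consider a quiet word and a vertex $v$ of level $J$. Let $k_j$ be the section of $g_j$ at $g_j^{-1}v$. Then $k_{j+1}=k_j\cdot s_{j+1}|_w$, where $w=g_{j+1}^{-1}v$. The last factor lies in $\{1,\mathsf a\}$ unless $w=1^J$ and $s_{j+1}\ne\mathsf a$. At such an exceptional step it lies in $\{\mathsf b,\mathsf c,\mathsf d\}$, and
$$x_j=v\,k_j(o)=v\,k_{j+1}(o).$$

By quietness, $k_j(o)$ is the same point at all exceptional steps. Since $\mathsf ao\ne o$, the factors between two consecutive exceptional steps multiply to $1$. So every $k_j$ lies in $\langle\mathsf a\rangle\{1,\mathsf b,\mathsf c,\mathsf d\}\langle\mathsf a\rangle$, and the $g_j$ take at most $m!\,16^m$ values.

The elements $e_{x_j}$ generate a group of order at most $2^{m^2}$. The prefixes of a geodesic word are distinct in $G$. Hence a quiet geodesic word has length less than $T=m!\,16^m2^{m^2}$.

Now take a geodesic word of length $n$ without the required subsequence. Split its itinerary into $m$ subsequences, one for each cylinder. None contains a pattern $x,y,x,y$. By the elementary Davenport–Schinzel bound, each changes value fewer than twice as many times as it has distinct terms. So there are $O(n^\alpha)$ changes in total.

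On the other hand, no subword of length $T$ is quiet, so there are at least $\lfloor n/T\rfloor$ changes. This bounds $n$ in terms of $J$ alone. ∎

Choose the $J_i$ inductively. Let $J_{i+1}$ exceed $J_i$ and every depth occurring in the itinerary of a word of length $L(J_i)$.

### Every $z_i$ lies in the annihilator

Let $g\in G$ be long enough that a geodesic word for it contains $3\cdot4^{i+1}$ blocks of length $L(J_i)$, with disjoint sets of positions in (10). All depths inside a block are less than $J_{i+1}$. By Lemma 3, each block has positions $j_1<j_2<j_3<j_4$ carrying points $x,y,x,y$ with $\zeta(x,y)=z_i$.

We have three moves in each block.

- Flipping $\epsilon_{j_1}$ and $\epsilon_{j_3}$ multiplies (10) by $\beta=\sum_{j_1<j<j_3}\epsilon_j\zeta(x,x_j)$.
- Flipping $\epsilon_{j_2}$ and $\epsilon_{j_4}$ multiplies it by $\beta'=\sum_{j_2<j<j_4}\epsilon_j\zeta(y,x_j)$.
- Flipping all four multiplies it by $\beta+\beta'+z_i$, because exactly one of $j_2,j_4$ lies between $j_1$ and $j_3$.

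Both $\beta$ and $\beta'$ lie in $\langle z_0,\dots,z_i\rangle$. So some three blocks have the same pair $(\beta,\beta')$. Perform a different move in each of them. The total factor is
$$\beta+\beta'+(\beta+\beta'+z_i)=z_i.$$

Thus $|z_ig|\le|g|$ for all but finitely many $g$. Since $z_i$ is an involution, equality holds for all but finitely many $g$. Hence $h(z_i)=0$ for every $h\in\partial G$ and every $i$. ∎

## References

- [A] A. Agrachev, *Any sub-Riemannian metric has points of smoothness*, arXiv:0808.4059.
- [BE] L. Bartholdi, A. Erschler, *Growth of permutational extensions*, Invent. Math. 189 (2012); arXiv:1011.5266.
- [BF] U. Bader, V. Finkelshtein, *On the horofunction boundary of discrete Heisenberg group*, Geom. Dedicata 208 (2020).
- [Br] E. Breuillard, *Geometry of locally compact groups of polynomial growth and shape of large balls*, Groups Geom. Dyn. 8 (2014); arXiv:0704.0095.
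- [BRY] C. Bodart, L. Ron-George, A. Yadin, *Groups with a finite Busemann boundary are virtually cyclic*, arXiv:2511.20495.
- [BT] C. Bodart, K. Tashiro, *Horofunctions on the Heisenberg and Cartan groups*, arXiv:2407.11943.
- [D] M. Develin, *Cayley compactifications of abelian groups*, Ann. Comb. 6 (2002).
- [GS] S. Ginsburg, E. Spanier, *Semigroups, Presburger formulas, and languages*, Pacific J. Math. 16 (1966).
- [K] A. Karlsson, *Hahn–Banach for metric functionals and horofunctions*, J. Funct. Anal. 281 (2021).
- [MH] M. Morse, G. Hedlund, *Symbolic dynamics*, Amer. J. Math. 60 (1938).
- [P] P. Pansu, *Croissance des boules et des géodésiques fermées dans les nilvariétés*, Ergodic Theory Dynam. Systems 3 (1983).
- [RY] L. Ron-George, A. Yadin, *Groups with finitely many Busemann points*, Groups Geom. Dyn. 20 (2026).
- [St] M. Stoll, *On the asymptotics of the growth of 2-step nilpotent groups*, J. London Math. Soc. 58 (1998).
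- [TY] M. Tointon, A. Yadin, *Horofunctions on graphs of linear growth*, C. R. Math. 354 (2016).
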